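\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\wbr}{wbr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\I}{I}

\title{The converse of weak border apolarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By weak border apolarity, a partially symmetric tensor of border rank at most $r$ is annihilated by an ideal with the Hilbert function of $r$ general points. We determine the products of projective spaces for which this necessary condition is also sufficient: they are exactly those of dimension at most two. Thus for $\PP^2$ and $\PP^1\times\PP^1$, in every degree and for every $r$, the requirement that the ideal is a limit of ideals of points can be removed from the border apolarity theorem. It even suffices that the Hilbert function is non-decreasing in an explicit finite range of degrees. On every product of dimension at least three, the weak condition can underestimate the border rank by a constant factor.
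\end{abstract}

{\footnotesize\noindent\textbf{keywords:} Border rank, apolarity, Hilbert function, secant variety, Segre--Veronese variety, flat extension.}

\tableofcontents

\section{Introduction}

Border apolarity turns questions about limits of tensors into questions about ideals. It imposes two conditions on an ideal: one is linear algebra, and the other is a problem in deformation theory. In this article we decide when the second condition is needed.

We work over $\CC$. Let $X=\PP^a\times\PP^b\times\dotsb$ be a product of projective spaces, and let $S=\bigoplus_D S_D$ be its multigraded coordinate ring. Multidegrees are compared coordinatewise. Fix a multidegree $L$ with positive entries. A partially symmetric tensor is a functional $F\in S_L^*$, and the simple tensors are the multiples of evaluations at points of $X$. The \emph{border rank} $\br(F)$ is the least $r$ such that $F$ is a limit of sums of $r$ simple tensors, that is, such that $[F]$ lies in the secant variety $\sigma_r(X)$.

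The ring $S$ acts on tensors by $(g\hook F)(h)=F(gh)$, and $\Ann(F)$ denotes the annihilator of $F$. A homogeneous ideal $I$ is contained in $\Ann(F)$ if and only if $F$ vanishes on $I_L$. We write
\[
 H_I(D)=\dim (S/I)_D \qquad\text{and}\qquad h_r(D)=\min(r,\dim S_D).
\]
Buczy\'nska and Buczy\'nski \cite[Thm~3.15]{BB21} proved that $\br(F)\le r$ if and only if there is a homogeneous ideal $I\subset\Ann(F)$ such that
\begin{itemize}
 \item[(N)] $H_I=h_r$, and
 \item[(T)] $I$ is a limit of ideals of $r$ distinct points, that is, it lies on the component $\Slip_{r,X}$ of the multigraded Hilbert scheme.
\end{itemize}
The necessity of (N) alone is \emph{weak border apolarity} \cite[Thm~1.2]{BB21}. It underlies the algorithm of Conner, Harper and Landsberg \cite{CHL23} and most applications of the theory. Define the \emph{weak border rank} $\wbr(F)$ as the least $r$ for which some $I\subset\Ann(F)$ satisfies (N). Thus $\wbr(F)\le\br(F)$.

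Condition (T) is much harder to verify. Ma\'ndziuk \cite{Man20} showed that it does not follow from (N), already for four points in $\PP^2$. Necessary or sufficient criteria for (T) are given in \cite{Man20,JM22,Man23}. Recently, in \cite{Man26}, such criteria were used on large Segre products to exclude candidate ideals left over by the algorithm. The extension of the theory to cactus varieties \cite{BB26} also needs a condition of type (T) to obtain an equivalence. Numerical descriptions of $\sigma_r(X)$ are known in restricted ranges. For instance, for ternary forms of degree at least $2r$, catalecticant minors suffice \cite{BB14}.

Our main result has no restriction on the rank or on the degree.

\begin{thm}[Converse of weak border apolarity]\label{thm_main}
Let $X$ be a product of projective spaces. Then $\wbr(F)=\br(F)$ for all $L$ and all $F\in S_L^*$ if and only if $\dim X\le2$.
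\end{thm}

Both directions hold in a stronger form. For surfaces we need only the monotonicity of the Hilbert function, and only in finitely many degrees.

\begin{thm}\label{thm_surfaces}
Let $X=\PP^2$ and $E=2$, or $X=\PP^1\times\PP^1$ and $E=(1,1)$. Suppose $F\in S_L^*$ and $I\subset\Ann(F)$ is a homogeneous ideal such that $H_I(D)\le H_I(D')$ whenever $D\le D'\le L+E$. Then
\[
 \br(F)\le H_I(L).
\]
\end{thm}

Together with the Fixed Ideal Theorem \cite[Thm~4.3]{BB21}, which allows the ideal in border apolarity to be chosen invariant under a connected solvable group of symmetries of $[F]$, this gives a criterion involving no limits.

\begin{cor}\label{cor_finite}
With $X$ and $E$ as in Theorem~\ref{thm_surfaces}, let $\mathbb B\subset\operatorname{Aut}(X)$ be a connected solvable group preserving $[F]$. Then $\br(F)\le r$ if and only if there are $\mathbb B$-invariant subspaces $I_D\subset S_D$ of codimension $h_r(D)$, for $0\le D\le L+E$, such that $F(I_L)=0$ and $S_{D'-D}\cdot I_D\subset I_{D'}$ for all $D\le D'$ in this range.
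\end{cor}

Indeed, such subspaces are the graded pieces of the ideal they generate. In higher dimensions the failure is substantial.

\begin{thm}\label{thm_failure}
If $X$ is a product of projective spaces and $\dim X\ge3$, then there are tensors $F$ of arbitrarily large border rank with $\br(F)>\frac65\wbr(F)$. For $X=\PP^3$, a general form of any sufficiently large degree has this property.
\end{thm}

By Ma\'ndziuk's example, one cannot prove Theorem~\ref{thm_surfaces} by deforming $I$ to an ideal of points. Instead we extract two curves and a finite scheme from $I$ and $F$. The first curve is the common factor of a suitable graded piece of $I$. The second curve and the finite scheme come from a dual module. The tensor $F$ lies in the span of the resulting one-dimensional scheme, and we show that every point of this span has small border rank.

\subsection{Overview}
Section~\ref{sec_lines} collects elementary facts about restrictions to lines. Section~\ref{sec_modules} contains the central step, a statement about modules of linear growth. We prove Theorem~\ref{thm_surfaces} in Section~\ref{sec_surfaces}, and Theorems~\ref{thm_failure} and~\ref{thm_main} in Section~\ref{sec_failure}. Section~\ref{sec_further} lists the questions that remain.

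\section{Restrictions to lines}\label{sec_lines}

In Sections~\ref{sec_lines}--\ref{sec_surfaces}, $X$ is the \emph{plane} $\PP^2$ or the \emph{quadric} $\PP^1\times\PP^1$. The following conventions let us treat them together.

\begin{notation}
On the quadric, put $e_1=(1,0)$ and $e_2=(0,1)$, write $D=(D_1,D_2)$, and let $\ell_i\in S_{e_i}$ be general forms. On the plane, put $e_1=e_2=1$ and $D_1=D_2=D$, and let $\ell_1=\ell_2$ be a general linear form. In both cases $E=e_1+e_2$.

The letters $i,j$ always satisfy $\{i,j\}=\{1,2\}$. The zero set $\Lambda_i$ of $\ell_i$ is a line, on which $\cO(D)$ has degree $D_j$. For $D\ge0$, let $\ell^D$ be $\ell_1^{D_1}\ell_2^{D_2}$ on the quadric and $\ell_1^D$ on the plane. Choose $\alpha\in S_{e_1}$ and $\beta\in S_{e_2}$ such that $\ell_1,\ell_2,\alpha,\beta$ generate $S$. The saturated ideal of a subscheme $Z$ is denoted by $\I(Z)$.
\end{notation}

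\subsection{Linear systems}

On the plane, the next lemma is a special case of results of Gotzmann and Green, see \cite{Gre89}. We include a proof that covers both surfaces.

\begin{lemma}\label{lem_systems}
Let $0\ne W\subset S_D$ be a subspace with greatest common divisor $f$, and let $p_i=\dim W|_{\Lambda_i}$.
\begin{itemize}
 \item[(i)] We have $\dim (W\cdot S_{e_j})|_{\Lambda_i}\ge p_i+1$. If equality holds, then $W|_{\Lambda_i}=(fS_{D-\deg f})|_{\Lambda_i}$.
 \item[(ii)] We have $\dim W\le\binom{p_1+1}{2}$ on the plane, and $\dim W\le p_1p_2$ on the quadric.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), divide by $f$ and assume $f=1$. The base locus of $W$ is then finite, so it misses $\Lambda_i$. The kernel of the surjection $W|_{\Lambda_i}\otimes\cO_{\Lambda_i}\to\cO_{\Lambda_i}(D_j)$ is a sum of $p_i-1$ line bundles $\cO(-b_\nu)$, with $b_\nu\ge1$ and $\sum b_\nu=D_j$. The dimension in question is $2p_i-\#\{\nu\mid b_\nu=1\}\ge p_i+1$. Equality forces $p_i=D_j+1$, as claimed.

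For (ii), choose a general $\ell\in S_{e_1}$ before choosing the lines, and let $W'=W\cap(\ell)$. Then $\dim W'=\dim W-p_1$. The point where $\ell$ vanishes on $\Lambda_2$ is a base point of $W'$ but not of $W$. Hence passing from $W$ to $W'$ decreases $p_2$ and does not increase $p_1$. Both bounds follow by induction, since $p_1=p_2$ on the plane.
\end{proof}

For a homogeneous ideal $I$, set $u_i(D)=\dim\bigl(S/(I+(\ell_i))\bigr)_D$. On the quadric, $u_i(D+e_i)\le u_i(D)$ for all $D\ge0$, because $S/(\ell_i)$ has a single variable of degree $e_i$. Combining this with Lemma~\ref{lem_systems}(i), on both surfaces we obtain
\begin{equation}\label{equ_u}
 I_D\ne0 \text{ and } D'\ge D\quad\Longrightarrow\quad u_i(D')\le u_i(D).
\end{equation}

\subsection{Modules over binary forms}

We say that a graded module is \emph{presented in degrees $\le D$} if it has a finite presentation whose generators and relations all have degrees $\le D$. An element is \emph{torsion} if a non-zero polynomial kills it.

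\begin{lemma}\label{lem_Kronecker}
Let $k\ge-1$, and let $V$ be a graded $\CC[s,t]$-module presented in degrees $\le k+1$, with $\dim V_k\le c$.
\begin{itemize}
 \item[(i)] The torsion part of the sheaf of $V$ on $\PP^1$ has length at most $c$.
 \item[(ii)] Suppose $k=-1$, or $V_0$ contains a non-torsion element. Then the largest finite length submodule of $V$ is zero in all degrees $\ge c-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The modules $V$ and $V_{\ge k}$ have the same Koszul homology in degrees $\ge k+2$. So $V_{\ge k}$ is also presented in degrees $\le k+1$, and it is determined by the pencil $s,t\colon V_k\to V_{k+1}$. By Kronecker's classification \cite[Ch.~XII]{Gan59}, the pencil is a direct sum of blocks with dimension vectors $(b,b+1)$, $(b,b)$ or $(b,b-1)$. Up to a shift, the corresponding summands of $V_{\ge k}$ are, respectively:
\begin{itemize}
 \item the ideal $(s,t)^{b-1}$, or a free module if $b=0$,
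 \item the truncated module of sections of a torsion sheaf of length $b$,
 \item the dual of $\CC[s,t]/(s,t)^b$, which lives in degrees $k,\dotsc,k+b-1$.
\end{itemize}
The numbers $b$ add up to $\dim V_k$, which proves (i).

Only summands of the third type have non-zero submodules of finite length. Under the assumption of (ii), they contribute at most $c-(k+1)$ to $\dim V_k$, because a non-torsion element of $V_0$ has $k+1$ multiples in $V_k$ that are independent modulo torsion. In particular $k\le c-1$, and each such summand vanishes from degree $k+b\le c-1$ on.
\end{proof}

\section{Modules of linear growth}\label{sec_modules}

The flat extension theorem \cite{CF96,LM08} produces a finite scheme from a module that stops growing. We show that if the module grows by at most $c$ in each of about $c$ steps, the same conclusion holds after multiplying by the equation of a curve of degree $c$. The case $C=0$ below, and the use of commuting operators in Step~5, are the classical flat extension argument.

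\begin{prop}\label{prop_growth}
Let $C\ge0$. Let $N=\bigoplus_{D\ge-E}N_D$ be a graded $S$-module with finite-dimensional pieces. Suppose that for general $\ell_1,\ell_2$, for $i=1,2$, and for all $-E\le D\le C$,
\begin{equation}\label{equ_growth}
 \ell_i\colon N_D\to N_{D+e_i}\text{ is injective, with cokernel of dimension at most }C_j.
\end{equation}
Let $w\in N_0$. Then there is an integer $q$, with $0\le q\le\dim N_C$, that has the following property. If $0\le A\le C$, and either $A=C$ or $\dim S_A>q$, then there are a non-zero $g\in S_A$ and a finite subscheme $Z\subset X$ such that
\[
 \length Z\le\dim N_C-q\qquad\text{and}\qquad \I(Z)_D\cdot gw=0\ \text{ for all }D\ge C-A.
\]
\end{prop}

The idea is to build a presentation of $N$ one relation at a time, and to stop just before $w$ becomes torsion.

\begin{proof}
\emph{Step 1: a partial presentation.}
Consider the following list of degrees:
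\[
\begin{array}{ll}
 -2,\ -1,\ 0,\ 1,\ 2,\dotsc & \text{on the plane,}\\
 (-1,-1),\ (0,-1),\ (-1,0),\ (0,0),\ (-1,1),\ (0,1),\dotsc & \text{on the quadric.}
\end{array}
\]
We construct graded modules $M$ with homomorphisms $M\to N$, starting from $M=0$ and treating the degrees $D$ of the list in turn. As long as $M_D\to N_D$ has a non-zero element $\sigma$ in its kernel, replace $M$ by $M/S\sigma$. Then add free summands generated in degree $D$ so that $M_D\to N_D$ becomes bijective. Later steps do not change $M_D$. In particular, once degree $0$ has been treated, $w$ is an element of $M$. The construction does not involve $\ell_1,\ell_2$, so we may take them general with respect to all modules used below.

Put $V(M)=\bigoplus_m(M/\ell_1M)_{me_2}$. This is a graded module over the coordinate ring of $\Lambda_1$. If $w$ is not torsion in $M$, then some homogeneous homomorphism from $M$ to a shift of $S$ is non-zero on $w$. Reducing it modulo the general form $\ell_1$ shows that $w$ is not torsion in $V(M)$. In that case $\dim V(M)_{C_2}\ge C_2+1$. By \eqref{equ_growth}, this is impossible once the degree $C_2e_2$ has been treated.

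Adding free summands does not make $w$ torsion. So one of the following cases occurs, and we fix $M$, $\sigma$ and $k$ accordingly.
\begin{itemize}
 \item[(a)] The element $w$ is torsion as soon as degree $0$ has been treated. Let $M$ be the module at that moment, and put $\sigma=0$ and $k=-1$.
 \item[(b)] At some later step $M\to M/S\sigma$, the element $w$ passes from non-torsion to torsion. Then $\sigma$ is not torsion in $M$. Let $k\ge0$ be the largest integer such that the degree $ke_2$ has been completely treated.
\end{itemize}
In both cases $k+1\le C_2$, the modules $M$ and $M/S\sigma$ are presented in degrees $\le(k+1)e_2$, the element $\sigma$ maps to zero in $N$, and $w$ is torsion in $M/S\sigma$.

\emph{Step 2: restriction to the lines.}
The module $V(M)$ is presented in degrees $\le k+1$, and its sheaf is the restriction to $\Lambda_1$ of the sheaf of $M$. Moreover,
\[
 \dim V(M)_k=\dim(N/\ell_1N)_{ke_2}\le C_2.
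\]
On the quadric we also need $V'(M)=\bigoplus_m(M/\ell_2M)_{(m,k+1)}$. It is presented in degrees $\le0$, and its sheaf is the restriction to $\Lambda_2$ of the sheaf of $M$. We claim that
\[
 \dim V'(M)_{-1}\le C_1.
\]
If the degree $(-1,k+1)$ has been completely treated, this space is $(N/\ell_2N)_{(-1,k+1)}$. Otherwise $k\ge0$ and $M$ is generated in degrees $\le(0,k)$, so multiplication by $\beta$ maps $(M/\ell_2M)_{(-1,k)}=(N/\ell_2N)_{(-1,k)}$ onto it. Either way the claim follows from \eqref{equ_growth}.

All these statements also hold for the quotient $M/S\sigma$. Finally, on the quadric, the degrees of the presentation show that multiplication by powers of $\alpha$ and $\beta$ gives isomorphisms
\begin{equation}\label{equ_columns}
 V(M)_m\simeq(M/\ell_1M)_{(a,m)}\ \ (a\ge0),\qquad
 V'(M)_m\simeq(M/\ell_2M)_{(m,b)}\ \ (b\ge k+1).
\end{equation}

\emph{Step 3: the finitely supported part.}
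Let $K\subset M$ be the graded submodule of elements killed by an ideal of height at least $2$. Its sheaf has finite support, which misses the lines $\Lambda_i$. Hence $K/\ell_iK$ is killed by a power of the irrelevant ideal. The associated primes of $M/K$ have height at most $1$, so $\ell_i$ is a non-zero-divisor on $M/K$, and $K/\ell_iK$ embeds in $M/\ell_iM$.

Consequently $(K/\ell_1K)_C$ embeds in the finite length part of $V(M)$ in degree $C_2$, where on the quadric we use \eqref{equ_columns}. Likewise, $(K/\ell_2K)_{C-e_1}$ embeds in the finite length part of $V(M)$ on the plane, and of $V'(M)$ on the quadric, in degree $C_1-1$. Lemma~\ref{lem_Kronecker}(ii) applies to $V(M)$, since either $k=-1$ or $w$ is not torsion. It applies to $V'(M)$ with $-1$ in place of $k$. Thus both spaces vanish, and
\begin{equation}\label{equ_K}
 K_C=\ell_1\ell_2K_{C-E}.
\end{equation}

\emph{Step 4: the curve.}
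Let $\overline M=M/(K+S\sigma)$. This module has no associated prime of height at least $2$. That is clear in case (a). In case (b), $S\sigma$ is a free submodule of $M/K$. At a prime of height at least $2$, the module $S\sigma$ has depth at least $2$ and $M/K$ has positive depth, so $\overline M$ has positive depth.

The element $w$ is torsion in $\overline M$. All associated primes of its annihilator therefore have height $1$, so the annihilator is generated by a non-zero form $g_0$, possibly a constant. The inclusion $S/(g_0)\subset\overline M$ gives an inclusion of sheaves, which remains injective on the general line $\Lambda_i$. On that line the sheaves of $\overline M$ and $M/S\sigma$ agree. By Step~2 and Lemma~\ref{lem_Kronecker}(i), we get $(\deg g_0)_j\le C_j$. Hence $\deg g_0\le C$.

Let $T\subset N_C$ be the image of $K_C$, and put $q=\dim N_C-\dim T$. For every $A$ as in the statement there is a non-zero $g\in S_A$ with
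\begin{equation}\label{equ_tau}
 \tau:=\ell^{C-A}gw\in T.
\end{equation}
If $A=C$, take a multiple of $g_0$. If $\dim S_A>q$, take an element of the kernel of the linear map $S_A\to N_C/T$, $g\mapsto\ell^{C-A}gw$.

\emph{Step 5: the finite scheme.}
Let $T'\subset N_{C-E}$ be the image of $K_{C-E}$. By \eqref{equ_growth} and \eqref{equ_K}, the map $\ell_1\ell_2\colon T'\to T$ is bijective. Define endomorphisms of $T$ by
\[
 \hat\alpha(\ell_1\ell_2v)=\alpha\ell_2v,\qquad \hat\beta(\ell_1\ell_2v)=\ell_1\beta v\qquad(v\in T').
\]
If $\ell_1\beta v=\ell_1\ell_2v'$ with $v'\in T'$, then $\beta v=\ell_2v'$ by injectivity, so $\hat\alpha\hat\beta(\ell_1\ell_2v)=\alpha\beta v$. By symmetry, $\hat\alpha$ and $\hat\beta$ commute. Thus $T$ is a module over the coordinate ring $\CC[\alpha/\ell_1,\beta/\ell_2]$ of the affine plane $X\setminus(\Lambda_1\cup\Lambda_2)$. For $h\in S_D$, let $\hat h$ denote the action of $h/\ell^D$. As maps from $T$ to $N$, we have $\alpha=\ell_1\hat\alpha$ and $\beta=\ell_2\hat\beta$.

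We claim that
\begin{equation}\label{equ_action}
 hgw=\ell^{D-C+A}\,\hat h\tau\qquad\text{for }h\in S_D,\ D\ge C-A.
\end{equation}
First let $h$ be a monomial of degree $C-A$, and use induction on the number of factors $\alpha,\beta$. If there are none, the claim is \eqref{equ_tau}. If $h=\alpha h'$, then
\[
 \ell_1hgw=\alpha(\ell_1h'gw)=\alpha\,\widehat{h'}\tau=\ell_1\hat h\tau,
\]
and $\ell_1$ is injective on $N_C$. The case $h=\beta h'$ is the same. Higher degrees follow on multiplying by variables.

Let $Z$ be the subscheme of the affine plane defined by the annihilator of $\tau$. Its length is at most $\dim T=\dim N_C-q$. For $h\in\I(Z)_D$ we have $\hat h\tau=0$, so \eqref{equ_action} completes the proof.
\end{proof}

\section{The converse for surfaces}\label{sec_surfaces}

We use three known results.
\begin{itemize}
 \item Every finite subscheme of a smooth surface is a flat limit of reduced ones \cite{Fog68}.
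 \item If an irreducible curve spans $\PP^{\chi-1}$, then its $\lceil\chi/2\rceil$-th secant variety is $\PP^{\chi-1}$, see \cite{Adl87}.
 \item The variety $\sigma_r(X)$ has dimension $\min(3r,\dim S_L)-1$, with the following exceptions. On the plane they are $(L,r)=(2,2),(4,5)$ \cite{AH95}. On the quadric they are $L=(2,2m)$ or $(2m,2)$ with $r=2m+1$ \cite[Thm~2.1]{CGG05}.
\end{itemize}
In each exception $3r=\dim S_L$. Hence
\begin{equation}\label{equ_generic}
 3r>\dim S_L\quad\Longrightarrow\quad\br(F)\le r\text{ for all }F\in S_L^*.
\end{equation}

\subsection{A curve and a finite scheme}

For $0\le P\le L$, put $\chi(P)=\dim S_L-\dim S_{L-P}$ and
\[
 \gamma(P)=\begin{cases}
  P_i\lceil(L_j+1)/2\rceil&\text{on the quadric, if }P_j=0,\\
  \lceil\chi(P)/2\rceil&\text{otherwise.}
 \end{cases}
\]

\begin{lemma}\label{lem_curve}
Let $0\ne p\in S_P$ and let $Z\subset X$ be a finite scheme. If $F\in S_L^*$ vanishes on $p\cdot\I(Z)_{L-P}$, then $\br(F)\le\length Z+\gamma(P)$.
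\end{lemma}

\begin{proof}
Choose reduced schemes $Z_\nu\to Z$ of the same length, and forms $p_\nu\to p$ defining smooth curves $Y_\nu$ disjoint from $Z_\nu$ (empty if $P=0$). After passing to a subsequence, the spaces
\[
 \I(Y_\nu\cup Z_\nu)_L=p_\nu\cdot\I(Z_\nu)_{L-P}
\]
have constant dimension and converge to a subspace of $p\cdot\I(Z)_{L-P}$. Taking perpendicular spaces, we see that $F$ is a limit of tensors in the spans of $Y_\nu\cup Z_\nu$.

Every tensor in the span of $Y_\nu$ has border rank at most $\gamma(P)$. Indeed, in the first case of the definition, $Y_\nu$ consists of $P_i$ lines, each spanning a vector space of dimension $L_j+1$. In the second case it is irreducible or empty, and spans a vector space of dimension $\chi(P)$. The lemma follows because secant varieties are closed.
\end{proof}

\subsection{The common factor}

As in the theorem of Davis \cite{Dav85}, we obtain a common factor from two equal consecutive values of $u_i$. What matters here is the degree in which we find them. For a degree $C$, write
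\[
 n_i=L_i+1,\qquad \delta_i=n_i-3C_i,\qquad G=\dim S_{L-C}-\dim S_{L-2C}.
\]
On the plane we omit the indices. If $C\ge0$ and $\delta_1,\delta_2\ge0$, a direct calculation gives
\begin{equation}\label{equ_G}
\begin{array}{lll}
 G=\tfrac12C(2n+1-3C),&\dim S_L-3G=\binom{\delta+1}{2}&\text{on the plane,}\\[3pt]
 G=C_1n_2+C_2n_1-3C_1C_2,&\dim S_L-3G=\delta_1\delta_2&\text{on the quadric.}
\end{array}
\end{equation}

\begin{lemma}\label{lem_factor}
Suppose $H_I(D)\le r$ for all $D\le L$, and $3r\le\dim S_L$. Then there is $C\ge0$ with $\delta_1,\delta_2\ge0$ such that $I_{L-C}\ne0$, the greatest common divisor $f$ of $I_{L-C}$ has degree $C$, and
\[
 u_i(L-C)=C_j,\qquad I_{L-C}|_{\Lambda_i}=(fS_{L-2C})|_{\Lambda_i}\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Choose a maximal $C\ge0$ subject to $\delta_1,\delta_2\ge0$ and
\begin{equation}\label{equ_maximal}
 u_i(L-C+e_j)\ge C_j\qquad(i=1,2).
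\end{equation}
This is possible since $C=0$ qualifies. We have $\dim S_{L-C}\ge\frac49\dim S_L>r$, so $I_{L-C}\ne0$. By \eqref{equ_u}, $u_i(L-C)\ge C_j$.

Suppose one of these two inequalities is strict, say $u_1(L-C)>C_2$. Then $C+e_2$ also satisfies \eqref{equ_maximal}. For $i=1$, and on the plane, this is the supposition itself. For $i=2$ on the quadric, note that $L_2-C_2\ge1$, so
\[
 u_2(L-C-e_2+e_1)\ge u_2(L-C+e_1)\ge C_1.
\]
Maximality of $C$ now forces $\delta_2\le2$. Apply Lemma~\ref{lem_systems}(ii) to $I_{L-C}$. On the plane, $p_1\le n-2C-1$, and therefore
\[
 3r\ge3\tbinom{n-C+1}{2}-3\tbinom{n-2C}{2}=\tfrac12(n-\delta+3)(n+\delta)\ge\tfrac12n(n+3)>\dim S_L.
\]
On the quadric, $p_1\le n_2-2C_2-1$ and $p_2\le n_1-2C_1$, and therefore
\[
 3r\ge3G+3(n_1-2C_1)=\dim S_L+n_1+\delta_1(2-\delta_2)>\dim S_L.
\]
Both contradict the assumption.

Hence $u_i(L-C)=u_i(L-C+e_j)=C_j$ for $i=1,2$. So equality holds in Lemma~\ref{lem_systems}(i) for $W=I_{L-C}$, and $W|_{\Lambda_i}$ consists of all multiples of $f|_{\Lambda_i}$ of the relevant degree. Comparing codimensions gives $(\deg f)_j=C_j$.
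\end{proof}

\subsection{The border rank estimate}

The following calculation selects the degree of the second curve.

\begin{lemma}\label{lem_numerical}
Suppose $0\le2C\le L$, $\delta_1,\delta_2\ge0$, and $q\ge0$ is an integer with $3(G+q)\le\dim S_L$. Then there is $A$ with $0\le A\le C$, satisfying $A=C$ or $\dim S_A>q$, such that $\gamma(C+A)\le G+q$.
\end{lemma}

\begin{proof}
On the plane, let $A$ be the largest integer in $[0,C]$ with $\binom{A+1}{2}\le q$. Then $A=C$ or $\dim S_A>q$. By \eqref{equ_G} we have $q\le\binom{\delta+1}{2}$, so $A\le\delta$. Since $2q\ge A^2$,
\[
 2G+2q-\chi(C+A)\ge2G+A^2-\chi(C+A)=\tfrac12(C-A)(2\delta+1+C-3A)\ge0.
\]
As $G+q$ is an integer, this proves the claim.

On the quadric, suppose first that a coordinate of $C$ vanishes, say $C_2=0$. Take $A=(\min(C_1,q),0)$. Again $A=C$ or $\dim S_A>q$. Here $G=C_1n_2$, and
\[
 2\gamma(C+A)\le(C_1+A_1)(n_2+1)=2G+2A_1-(C_1-A_1)(n_2-1)\le2G+2q.
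\]

Now let $C_1,C_2>0$. With $s_i=C_i-A_i$, we have the identity
\begin{equation}\label{equ_identity}
 2G+2q-\chi(C+A)=2(q-A_1A_2)+s_1(\delta_2-A_2)+s_2(\delta_1-A_1)+s_1s_2.
\end{equation}
By \eqref{equ_G}, $3q\le\delta_1\delta_2$. Use the first applicable choice below.
\begin{itemize}
 \item If $q\ge C_1C_2$, take $A=C$.
 \item If $q=0$, take $A=0$.
 \item If $C_2\le\delta_2$, take $A=(\lfloor q/C_2\rfloor,C_2)$. Proceed symmetrically if $C_1\le\delta_1$.
 \item Otherwise $0<\delta_i<C_i$ for $i=1,2$. Take $A=(\lfloor q/\delta_2\rfloor,\delta_2)$, so that $A\le(\delta_1,\delta_2)$.
\end{itemize}
In every case $0\le A\le C$, and all four terms on the right of \eqref{equ_identity} are non-negative. In the last three cases $\dim S_A=(A_1+1)(A_2+1)>q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_surfaces}]
Put $r=H_I(L)$. By \eqref{equ_generic}, we may assume $3r\le\dim S_L$. Take $C$ and $f$ from Lemma~\ref{lem_factor}. Note that $2C\le L$, since $f$ divides a non-zero form of degree $L-C$. Let
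\[
 B=f\cdot(S/I)\subset S/I,\qquad N=\bigoplus_{D\ge-E}N_D,\quad N_D=(B_{L-D})^*,
\]
where $N$ has the dual $S$-module structure. The tensor $F$ is a functional on $(S/I)_L$. Let $w\in N_0$ be its restriction to $B_L$.

We verify \eqref{equ_growth}. Write $I_{L-C}=fW$. By Lemma~\ref{lem_factor}, $W+\ell_iS_{L-2C-e_i}=S_{L-2C}$. Thus the cyclic module $B/\ell_iB$ vanishes in degree $L-C$, and hence in all higher degrees. So for $-E\le D\le C$, the map
\[
 \ell_i\colon B_{L-D-e_i}\to B_{L-D}
\]
is surjective. Its kernel is contained in the kernel of $\ell_i$ on $(S/I)_{L-D-e_i}$. By the monotonicity of $H_I$ and by \eqref{equ_u}, the latter kernel has dimension
\[
 u_i(L-D)-\bigl(H_I(L-D)-H_I(L-D-e_i)\bigr)\le u_i(L-D)\le u_i(L-C)=C_j.
\]
Dualising gives \eqref{equ_growth}. Moreover,
\[
 \dim N_C=\dim S_{L-2C}-\dim I_{L-C}=H_I(L-C)-G\le r-G.
\]

Let $q$ be given by Proposition~\ref{prop_growth}. Then $3(G+q)\le3r\le\dim S_L$, so we may choose $A$ by Lemma~\ref{lem_numerical}. The proposition provides a non-zero $g\in S_A$ and a scheme $Z$ of length at most $r-G-q$. Since $L-C-A\ge C-A$, we have $\I(Z)_{L-C-A}\cdot gw=0$. Evaluating on $f\in B_C$ shows that $F$ vanishes on $fg\cdot\I(Z)_{L-C-A}$. By Lemma~\ref{lem_curve},
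\[
 \br(F)\le(r-G-q)+\gamma(C+A)\le r.\qedhere
\]
\end{proof}

\section{Failure in higher dimensions}\label{sec_failure}

Now $X$ is again any product of projective spaces. To bound the weak border rank from above, a monotone Hilbert function is enough.

\begin{lemma}\label{lem_monotone}
If $J\subset\Ann(F)$ is a homogeneous ideal and $H_J$ is non-decreasing and bounded by $r$, then $\wbr(F)\le r$.
\end{lemma}

\begin{proof}
Choose very general points $z_1,\dotsc,z_r\in X$. Let $I_D$ consist of the forms in $J_D$ that vanish at the first $r-H_J(D)$ of them. This number does not increase with $D$, so $I$ is an ideal. A general point imposes one condition on any non-zero linear system. Hence $H_I(D)=H_J(D)+\min(r-H_J(D),\dim J_D)=h_r(D)$.
\end{proof}

\subsection{General forms}

The next construction is inspired by the Bernardi--Ranestad bound on cactus rank \cite{BR13}, which also uses a scheme supported at one point. In our case that scheme need not be apolar to the form.

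\begin{prop}\label{prop_general}
Let $X=\PP^n$ and $d=e+m$, where $e>m\ge0$ and $\binom{e+n-1}{n-1}\ge2\binom{m+n-1}{n-1}$. Then a general $F\in S_d^*$ satisfies $\wbr(F)\le\binom{e+n}{n}$.
\end{prop}

\begin{proof}
Write $S=\overline S[\alpha_0]$ with $\overline S=\CC[\alpha_1,\dotsc,\alpha_n]$, and put $s_k=\dim\overline S_k$ and $f=\alpha_1^{e-m}$. For $k\le e$, let $\overline Q_k=(f\overline S)_k$, which is a lex-segment. For $k>e$, let $\overline Q_k\subset\overline S_k$ be the lex-segment of codimension $s_{d+1-k}$. Since $s_e-s_m\ge s_m$, the codimensions do not increase from degree $e$ on. By Macaulay's theorem on the growth of lex-segments \cite[\S4.2]{BH93}, this implies that $\overline Q$ is an ideal.

Let $Q=\overline QS$ and $J=Q\cap\Ann(F)$. For large $k$,
\[
 H_J(k)=H_Q(k)=\dim\overline S/\overline Q=(\dim S_e-\dim S_m)+(s_m+\dotsb+s_0)=\dim S_e.
\]
By Lemma~\ref{lem_monotone}, it remains to show that $H_J$ is non-decreasing.

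The form $f\hook F$ is general of degree $2m$, so no non-zero form of degree at most $m$ annihilates it. Hence $J_k=0$ for $k\le e$. For $k>e$, consider $\alpha_0\colon(S/J)_{k-1}\to(S/J)_k$. Its cokernel surjects onto $(\overline S/\overline Q)_k$, which has dimension $s_{d+1-k}$. If the class of $h$ is in its kernel, then $h\in Q$, because $\alpha_0$ is a non-zero-divisor on $S/Q$. So $h\mapsto h\hook F$ embeds the kernel into the subspace of $S_{d+1-k}^*$ killed by $\alpha_0$. That subspace also has dimension $s_{d+1-k}$. Thus $H_J(k)\ge H_J(k-1)$.
\end{proof}

\begin{example}\label{ex_P3}
For $n=3$, counting parameters gives $\br(F)\ge\frac14\binom{d+3}{3}$ for general $F$. Taking $(e,m)=(19,13)$, a general quaternary form of degree $32$ satisfies
\[
 \wbr(F)\le1540<1637\le\br(F).
\]
As $d\to\infty$, we can take $e/d\to2-\sqrt2$. The ratio of the two bounds then tends to $\frac14(2-\sqrt2)^{-3}>1.24$.
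\end{example}

\subsection{A surface times a line}

Let $Y$ be the plane or the quadric, with coordinate ring $S[Y]$ and canonical class $K_Y$. For $m\ge2$, let $A=m$ or $A=(m,m)$, respectively. Put $L_0=K_Y+2A$, and let $r=A^2$ be the self-intersection number. Let $F_0\in S[Y]_{L_0}^*$ be general, and set $b=\br(F_0)$. On $X=Y\times\PP^1$ consider the tensor
\[
 F=F_0\otimes\bigl(x_0^{(2b)}+x_1^{(2b)}\bigr)
\]
of degree $L=(L_0,2b)$. Here $x_0^{(2b)}$ and $x_1^{(2b)}$ are the evaluations of binary forms of degree $2b$ at $x_0=(1,0)$ and $x_1=(0,1)$.

\begin{prop}\label{prop_product}
We have $\wbr(F)\le r$ and $\br(F)\ge2b$.
\end{prop}

\begin{proof}
First we show that $\Ann(F_0)_A$ has no base points. If $y$ is one, then the evaluation at $y$ equals $h\hook F_0$ for some non-zero $h\in S[Y]_{L_0-A}$. For fixed $y$ and $[h]$, this proportionality imposes $\dim S[Y]_A-1$ conditions on $F_0$. The pairs $(y,[h])$ depend on $\dim S[Y]_{L_0-A}+1$ parameters. Since $\dim S[Y]_A-\dim S[Y]_{L_0-A}\ge3m>2$, a general $F_0$ admits no such pair.

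By Bertini's theorem, two general members of $\Ann(F_0)_A$ meet transversally in a set $Z_0$ of $r$ points. They generate $\I(Z_0)$ in degree $L_0$, by the Koszul complex and $H^1(Y,K_Y)=0$. Fix homogeneous coordinates of these points. Then there are scalars $\lambda_z$ and $\mu_z$ such that
\[
 F_0(h)=\sum_{z\in Z_0}\lambda_zh(z)\quad\text{and}\quad\sum_{z\in Z_0}\mu_zh(z)=0\qquad\text{for all }h\in S[Y]_{L_0},
\]
and all $\mu_z$ are non-zero. The second identity is the global residue theorem for a transversal complete intersection \cite[Ch.~5]{GH78}.

Let $Z=Z_0\times\{x_0\}$ and $Z'=Z_0\times\{x_1\}$. Let $\rho\colon S\to\CC^r$ be the evaluation on $Z'$, and let $\xi=(\lambda_z/\mu_z)_z$, an element of the algebra $\CC^r$. The spaces
\[
 J_D=\{h\in\I(Z)_D\mid\xi\rho(h)\in\rho(S_D)\}
\]
form an ideal. For $h\in J_L$ we have $F(h)=\sum_z\mu_z(\xi\rho(h))_z=0$, so $J\subset\Ann(F)$.

Put $W_D=\rho(S_D)+\xi\rho(\I(Z)_D)\subset\CC^r$. The sets $Z$ and $Z'$ have the same Hilbert function, so
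\[
 H_J(D)=H_{\I(Z)}(D)+\dim W_D-\dim\rho(S_D)=\dim W_D.
\]
For $D\le D'$, multiplication by a form of degree $D'-D$ vanishing nowhere on $Z'$ embeds $W_D$ into $W_{D'}$. Hence $H_J$ is non-decreasing and bounded by $r$, and Lemma~\ref{lem_monotone} gives $\wbr(F)\le r$.

For the second inequality, suppose $F=\lim F_\nu$, where each $F_\nu$ is a sum of $2b-1$ simple tensors. Passing to a subsequence, we may assume that the corresponding $2b-1$ points of $\PP^1$ converge. By symmetry, we may assume that fewer than $b$ of them converge to $[x_0]$. For each of the others take a linear form of norm one vanishing there. Multiply these forms together with a positive power of the linear form vanishing at $x_1$, to obtain a binary form $\varphi_\nu$ of degree $2b$.

A subsequence of the $\varphi_\nu$ converges to a form that vanishes at $x_1$ but not at $x_0$. Along it, the tensors $\varphi_\nu\hook F_\nu\in S[Y]_{L_0}^*$ have rank less than $b$ and converge to a non-zero multiple of $F_0$. This contradicts $b=\br(F_0)$.
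\end{proof}

\subsection{Arbitrary products}

\begin{proof}[Proof of Theorem~\ref{thm_failure}]
Example~\ref{ex_P3} settles $\PP^3$. In Proposition~\ref{prop_product}, we have $3b\ge\dim S[Y]_{L_0}$, and $\dim S[Y]_{L_0}/r\to2$ as $m\to\infty$. So $\liminf\br(F)/\wbr(F)\ge\frac43$, which settles $\PP^2\times\PP^1$ and $(\PP^1)^3$.

Any $X$ of dimension at least $3$ contains one of these three varieties as a product $X'$ of linear subspaces, some of which may be points. View a tensor $F$ on $X'$ as a tensor on $X$, of degree one in the factors reduced to points. Linear projections onto the subspaces show that its border rank is unchanged. An ideal computing $\wbr(F)$ on $X'$, together with the linear equations of $X'$, generates an ideal in $\Ann(F)\subset S$. Its Hilbert function is non-decreasing and has the same bound. By Lemma~\ref{lem_monotone}, the weak border rank does not increase.
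\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We always have $\wbr(F)\le\br(F)$. On $\PP^1$, an ideal with Hilbert function $h_r$ is generated by a form of degree $r$, which is a limit of square-free forms, so (T) is automatic. On the two surfaces, $h_r$ is non-decreasing, and Theorem~\ref{thm_surfaces} gives $\br(F)\le\wbr(F)$. The remaining cases are covered by Theorem~\ref{thm_failure}.
\end{proof}

\section{Further research}\label{sec_further}

\subsection{Other toric varieties}
Border apolarity holds on every smooth projective toric variety, whereas Theorem~\ref{thm_main} treats products of projective spaces. We do not know whether the same dichotomy holds in that generality. Our proof for surfaces restricts to curves that move, and it does not address negative curves.

\subsection{The size of the gap}
Proposition~\ref{prop_general} bounds the weak border rank of a general form from above, and we do not claim that the bound is sharp. For $n\ge3$, the exact value would be the best lower bound that weak border apolarity can prove for a general form. We do not know it even asymptotically for $\PP^3$.

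\end{document}
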